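# One telescoping identity for the double-row transfer matrix of an involutive braiding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doikou and Smoktunowicz proved that all but one of the coefficients of the double-row transfer matrix lie in the type $B$ Hecke algebra at $q=1$. They also proved that this algebra commutes with the two leading coefficients of the monodromy matrix. We read off both results from one telescoping identity for the monodromy matrix. In a separate complement we show that, under their hypotheses, the excluded coefficient is a scalar.

## 1. The theorem and earlier proofs

Let $V=\mathbb C^d$, $s\in\operatorname{End}(V\otimes V)$ and $b\in\operatorname{End}V$. On tensor powers of $V$, write $s_i$ for $s$ acting on factors $i,i+1$, and $b_1$ for $b$ acting on the first factor. Assume the type $B$ Hecke relations at $q=1$:

$$
s^2=1,\qquad s_1s_2s_1=s_2s_1s_2,\qquad s_1b_1s_1b_1=b_1s_1b_1s_1,\qquad b^2=\kappa b+1, \tag{1}
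$$

where $\kappa=Q-Q^{-1}$. Our $s$ is the $\check r$ of [DS]. Their Definition 4.1 has a sign misprint in the last relation; (1) is the form used in their Remark 4.2 and in their proofs.

Fix $c\in\mathbb C$ and put $\beta=c(b-\kappa/2)$, so that $\beta^2$ is a scalar. With $P$ the flip, let

$$
R=P(1+\lambda s),\qquad \hat R=(1+\lambda s)P=(1-\lambda^2)R(-\lambda)^{-1},\qquad K=1+\lambda\beta .
$$

Sklyanin's monodromy matrix [S], on sites $1,\dots,N$ with auxiliary space $0$, is

$$
\mathcal T(\lambda)=R_{0N}\cdots R_{01}\,K_0\,\hat R_{01}\cdots\hat R_{0N}=\sum_{k=0}^{2N+1}\lambda^{2N+1-k}\,\mathcal T^{(k)} .
$$

The double-row transfer matrix is $\mathfrak t(\lambda)=\operatorname{tr}_0\mathcal T(\lambda)$, with coefficients $\mathfrak t^{(k)}=\operatorname{tr}_0\mathcal T^{(k)}$. The *entries* of $\mathcal T^{(k)}$ are its matrix entries in the auxiliary space; they are operators on $V^{\otimes N}$. Let $\mathcal B_N\subseteq\operatorname{End}(V^{\otimes N})$ be the unital algebra generated by $b_1,s_1,\dots,s_{N-1}$.

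**Theorem 1.**

* **(a)** *If $\operatorname{tr}_2s=\mu I$ for a scalar $\mu$, then $\mathfrak t^{(k)}\in\mathcal B_N$ for $1\le k\le 2N+1$.*
* **(b)** *The entries of $\mathcal T^{(0)}$ and $\mathcal T^{(1)}$ commute with $\mathcal B_N$.*
* **(c)** *Under the hypothesis of (a), these entries commute with $\mathfrak t^{(k)}$ for $1\le k\le 2N+1$.*

These are the main results of [DS]. Part (a) with $\mu=1$ is their key Proposition 5.2. Parts (b) and (c) with $Q=1$ are their Proposition 5.4 and Corollary 5.5.

### Earlier proofs

The proof of (a) in [DS] expands both rows of $\mathcal T$ as sums of ordered words. It splits the difficult part of the trace into four sums, and one of these into four cases. Part (b) has a separate proof, which uses a shift lemma and two further term-by-term decompositions.

The shortest related argument I know is Isaev's [I, §2], for affine Hecke algebras with a Markov trace; see also [IO, IK]. He takes the trace first, obtains a recursion in the length of the chain, and solves it. The recursion rests on an additional trace axiom, which in the present setting comes from the identity

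$$
\operatorname{tr}_2\big(s(M\otimes I)s\big)=\operatorname{tr}(M)\,I\qquad(M\in\operatorname{End}V). \tag{2}
$$

In [IO] the axiom is supplied by assuming that the $R$-matrix is skew-invertible. Neither skew-invertibility nor (2) is a hypothesis of Theorem 1 or of [DS, Proposition 5.2]. Identity (2) can fail under the hypothesis of (a), for example when $s=1$ and $d>1$. For $\mu=1$ it is true, but needs its own proof (§3.2). The traced recursion also does not give (b).

For generic $q$, Doikou [D, §4] showed that the leading coefficient of the monodromy matrix commutes with the Hecke algebra. The work in (b) lies in the next coefficient.

### What is new

We telescope *before* taking the trace. The resulting identity (4) gives (a) by taking its trace and (b) by taking its linear term. The proof needs no expansion into words, no shift lemma, no spectral-parameter Yang–Baxter or reflection equation, and no identity such as (2). It covers all $\mu$ and $Q$ at no extra cost.

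The traced formula (5) is the rational counterpart of Isaev's formula, and I claim no novelty for its shape. The commutation check in (b) is the familiar one for Jucys–Murphy elements.

## 2. Proof of Theorem 1

**Notation.** Regard the auxiliary space as factor $N+1$. By (1), the operators $s_1,\dots,s_N$ define a representation of the symmetric group $S_{N+1}$. We denote a permutation and its operator by the same symbol, and write $\tau_n$ for the transposition $(n,\,N+1)$. Put $u=1/\lambda$ and

$$
Y_1=u+\beta_1,\qquad Y_{n+1}=(u+s_n)\,Y_n\,(u+s_n). \tag{3}
$$

Thus $Y_n$ acts only on the first $n$ factors, and its coefficients lie in $\mathcal B_N$ for $n\le N$. Its constant term is

$$
x_n=s_{n-1}\cdots s_1\,\beta_1\,s_1\cdots s_{n-1}.
$$

Adding site $n$ to the chain replaces the monodromy matrix $M$ of the first $n-1$ sites by

$$
R_{0n}M\hat R_{0n}=(1+\lambda s_{n0})\,(P_{0n}MP_{0n})\,(1+\lambda s_{n0}).
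$$

The middle factor is $M$ with its auxiliary space renamed $n$. Up to powers of $\lambda$ this is recursion (3), so $Y_{N+1}=\sum_k u^k\,\mathcal T^{(k)}$.

**The identity.** We claim that

$$
\boxed{\;Y_{N+1}=x_{N+1}+u+\sum_{n=1}^N\Big(u\,(\tau_nY_n+Y_n\tau_n)+u^2\,Y_n\Big).\;} \tag{4}
$$

Indeed, (3) says that

$$
Y_{n+1}-s_nY_ns_n=u\,(s_nY_n+Y_ns_n)+u^2Y_n .
$$

Put $g_n=s_N\cdots s_n$ and $g_{N+1}=1$. Conjugation by $g_{n+1}$ sends $s_n$ to $\tau_n$. It fixes $Y_n$, because $g_{n+1}$ and $Y_n$ act on disjoint factors. Hence

$$
g_{n+1}Y_{n+1}g_{n+1}^{-1}-g_nY_ng_n^{-1}=u\,(\tau_nY_n+Y_n\tau_n)+u^2Y_n .
$$

Summing over $n=1,\dots,N$ gives (4), since $g_1Y_1g_1^{-1}=u+x_{N+1}$.

**(a) Take the trace of (4).** Operators on the first $N$ factors can be pulled out of $\operatorname{tr}_0$ on either side. Each $\tau_n$ is conjugate to $s_N$ by an element of $S_N$, so $\operatorname{tr}_0\tau_n=\mu$. Therefore

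$$
\sum_{k\ge1}u^k\,\mathfrak t^{(k)}=du+(2\mu u+du^2)\,(Y_1+\dots+Y_N). \tag{5}
$$

Every coefficient on the right lies in $\mathcal B_N$.

**(b) Take the constant and linear terms of (4).** They are

$$
\mathcal T^{(0)}=x_{N+1},\qquad \mathcal T^{(1)}=1+\sum_{n=1}^N(\tau_nx_n+x_n\tau_n). \tag{6}
$$

If $c=0$, both are scalars. Otherwise $S_N$ and $x_1=\beta_1$ generate $\mathcal B_N$, so it suffices to show that they commute with the operators (6).

The operator $x_1$ commutes with $s_2,\dots,s_N$, which generate the stabilizer of $1$. Thus $wx_nw^{-1}=x_{w(n)}$ for all $w\in S_{N+1}$. Conjugation by $S_N$ therefore fixes $x_{N+1}$ and permutes the summands in (6).

The third relation in (1) gives $[x_1,x_2]=0$, so by conjugation all the $x_n$ commute. Also $x_1$ commutes with $\tau_n$ for $n\ge2$. Hence $x_1$ commutes with $x_{N+1}$ and with every summand with $n\geq 2$. For the remaining summand,

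$$
[x_1,\ \tau_1x_1+x_1\tau_1]=[x_1^2,\ \tau_1]=0,
$$

because $x_1^2$ is a scalar.

**(c)** This follows from (a) and (b). ∎

## 3. Complements

The proof of Theorem 1 is complete and uses nothing from this section.

### 3.1. Set-theoretic solutions have $\mu=1$

This is [DS, Lemma 5.1]; we include a proof for completeness. Let $s(i,j)=(\sigma_i(j),\rho_j(i))$ be involutive, with all $\sigma_i$ and $\rho_j$ bijective. The $(i,k)$ entry of $\operatorname{tr}_2s$ counts the $j$ with $s(i,j)=(k,j)$. For such a $j$ we also have $s(k,j)=(i,j)$, so $\rho_j(i)=\rho_j(k)$ and $i=k$.

By the mirror argument, $\sigma_i(j)=i$ implies $s(i,j)=(i,j)$. So the $(i,i)$ entry counts the $j$ with $\sigma_i(j)=i$, and there is exactly one. Thus $\operatorname{tr}_2s=I$.

### 3.2. The excluded coefficient is a scalar

It is remarked in [DS] that $\mathfrak t^{(0)}$ cannot in general be expressed through the Hecke generators. They show that it is a scalar for $b=I$ and for Lyubashenko's solutions. In fact their hypothesis $\operatorname{tr}_2s=I$ always forces it to be a scalar.

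The proof uses a rank-one top antisymmetrizer, a standard device in the theory of even Hecke symmetries [G, Sk].

**Proposition 2.** *If $\operatorname{tr}_2s=I$, then (2) holds and $\mathfrak t^{(0)}=\operatorname{tr}(\beta)I$. Consequently the whole transfer matrix $\mathfrak t(\lambda)$ lies in $\mathcal B_N[\lambda]$ and commutes with the entries of $\mathcal T^{(0)}$ and $\mathcal T^{(1)}$.*

*Proof.* Consider the idempotents $a_n=\frac1{n!}\sum_{w\in S_n}\operatorname{sgn}(w)\,w\in\operatorname{End}(V^{\otimes n})$. Decomposing $S_{n+1}$ into cosets gives $(n+1)a_{n+1}=\big(1-\sum_{i\le n}(i,\,n+1)\big)a_n$. Multiplying on the left by $a_n$, we get

$$
(n+1)\,a_{n+1}=a_n-n\,a_ns_na_n .
$$

Taking traces on $V^{\otimes(n+1)}$ gives $(n+1)\operatorname{rank}a_{n+1}=(d-n)\operatorname{rank}a_n$, so $\operatorname{rank}a_n=\binom dn$. Hence $a=a_d$ has rank one, and $a_{d+1}=0$ gives $a=d\,as_da$.

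Fix $M\in\operatorname{End}V$, and put $Z=a\otimes M$ and $g=s_1\cdots s_d$. Since $gs_ig^{-1}=s_{i+1}$ for $i<d$, we have $g(a\otimes I)g^{-1}=I\otimes a$. So $gZg^{-1}$ is unchanged by multiplication by $I\otimes a$ on either side. As $a$ has rank one, $gZg^{-1}=X\otimes a$ for some $X\in\operatorname{End}V$. Thus

$$
Z=a\,g^{-1}X_1g=a\,s_dWs_d,
$$

where $W=s_{d-1}\cdots s_1X_1s_1\cdots s_{d-1}$ acts on the first $d$ factors. Using $Z=Za$ and $a=d\,as_da$, we find

$$
Z=d\,Zs_da=Fs_dG,\qquad\text{where } F=da \text{ and } G=Wa \text{ lie in }\operatorname{End}(V^{\otimes d}).
$$

Tracing over factor $d+1$ gives $FG=\operatorname{tr}(M)\,a$. The braid relation now gives

$$
a\otimes\operatorname{tr}_2\big(s(M\otimes I)s\big)=\operatorname{tr}_{d+2}(s_{d+1}Zs_{d+1})=F\operatorname{tr}_{d+2}(s_ds_{d+1}s_d)\,G=FG\otimes I .
$$

This proves (2).

Applying (2) in factors $n,n+1$ to $x_{n+1}=s_nx_ns_n$ gives $\operatorname{tr}_{n+1}x_{n+1}=(\operatorname{tr}_nx_n)\otimes I$. By induction, $\mathfrak t^{(0)}=\operatorname{tr}_{N+1}x_{N+1}=\operatorname{tr}(\beta)I$. The last assertion follows from Theorem 1. ∎

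### 3.3. Commutativity of the coefficients

In [DS] the mutual commutativity of the $\mathfrak t^{(k)}$ is quoted from Sklyanin's theory, which uses crossing-unitarity. By Proposition 2, the hypothesis $\operatorname{tr}_2s=I$ is enough, as we now check.

Put $A=\mathcal T(\lambda)$, $B=\mathcal T(\nu)$ and $\check R(z)=1+zs_{N+1}$. The standard reflection equation for the monodromy matrix [S] reads

$$
\check R(\lambda-\nu)\,A\,\check R(\lambda+\nu)\,B=B\,\check R(\lambda+\nu)\,A\,\check R(\lambda-\nu).
$$

As in [I, §2], trace it over factor $N+2$ using (2). Then trace over factor $N+1$. With $C=\operatorname{tr}_{N+1}[A,B]$, the result is

$$
(d+2\lambda)\,C+(\lambda^2-\nu^2)\,[\mathfrak t(\lambda),\mathfrak t(\nu)]=0 .
$$

Exchanging $\lambda$ and $\nu$ fixes the second term and changes the sign of $C$. Subtracting the two equations gives $(d+\lambda+\nu)\,C=0$. These are polynomial identities, so $C=0$ and $[\mathfrak t(\lambda),\mathfrak t(\nu)]=0$.
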